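\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{Products of Rectangular and Anti-Hermitian Random Matrices\\ over the Real, Complex and Quaternion Numbers}
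\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kieburg computed the eigenvalue density of $gxg^*$ for a Hermitian matrix $x$ and a complex P\'olya ensemble $g$. He left open the corresponding harmonic analysis on the odd orthogonal and the symplectic Lie algebras, and he conjectured that there are no indefinite P\'olya ensembles. We construct the spherical transform for all classical compact Lie algebras at once. It gives the eigenvalue law of $gxg^*$ for every right-invariant real, complex or quaternion random matrix $g$, in all dimensions and ranks, with no assumption on densities or moments. This law is a polynomial ensemble for all non-degenerate $x$ if and only if the Cholesky pivots of $g^*g$ are independent. We classify the weights of such matrices that occur in every dimension. Over the real and complex numbers these are the P\'olya frequency functions of infinite order with finite moments, together with the point masses. Over the quaternions the poles of the Mellin transform must in addition come in pairs at distance one. Finally, we prove Kieburg's conjecture for every rank $n\geq2$.

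\medskip\noindent
{\bf Keywords:} products of random matrices; spherical transform; polynomial ensembles; P\'olya frequency functions; Schur polynomials.

\smallskip\noindent
{\bf MSC:} 15B52, 60B20, 43A90
\end{abstract}

\section{Introduction}\label{sec:intro}

Many exact results on products of random matrices rest on two notions. Polynomial ensembles~\cite{KS} have determinantal correlation functions at every matrix size~\cite{Borodin}. P\'olya ensembles~\cite{KK,FKK} are complex bi-invariant ensembles whose spherical transform is a product of univariate Mellin transforms, so that multiplication by them preserves polynomial ensembles. The same mechanism has since been found for unitary~\cite{KLZF} and pseudo-unitary matrices~\cite{WW}; see~\cite{CZ} for a recent overview.

We are concerned with the action $x\mapsto gxg^*$ on the Lie algebras of the orthogonal, unitary and unitary symplectic groups. Gaussian factors $g$ were treated by Forrester, Ipsen, Liu and Zhang~\cite{FIL,FILZ}. Kieburg, Forrester and Ipsen~\cite{KFI} introduced a spherical transform on the real antisymmetric matrices of even dimension and applied it to what they call factorizing ensembles. Kieburg~\cite{Kieburg} developed the theory for Hermitian matrices of any rank and signature. His main results are a determinantal formula for the spherical function and the eigenvalue density of $gxg^*$ for a rectangular P\'olya ensemble $g$. He names the odd orthogonal case, the symplectic case and a common framework as open problems. He also conjectures that every P\'olya ensemble of Hermitian matrices is semi-definite.

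We settle these questions and remove the restriction to P\'olya ensembles. After fixing the notation in Section~\ref{sec:pre}, we compute the spherical function of all four families of Lie algebras in Section~\ref{sec:spherical} and invert the transform. The recursion in the dimension used in~\cite{Kieburg} is replaced by a single Gaussian integral, which equals the Cauchy kernel of the Schur polynomials for all three fields.

Section~\ref{sec:conv} contains the results on products. Our main result, Theorem~\ref{thm:main}, gives the eigenvalue law of $gxg^*$ for an arbitrary right-invariant $g$ as a finite alternating sum. Theorem~\ref{thm:char} determines exactly which $g$ produce polynomial ensembles, and so supplies a converse to the theorems of~\cite{KFI,Kieburg}. Theorem~\ref{thm:weights} classifies their weights, provided that these are to exist in every dimension. Theorem~\ref{thm:definite} and Corollary~\ref{cor:conj} prove the conjecture. Open problems are collected in Section~\ref{sec:conclusio}, and the longer proofs are in the Appendices.

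Several ingredients are borrowed. The definition of the spherical functions by corner minors, their factorization and the use of Carlson's theorem follow~\cite{KFI,Kieburg}. The reproducing kernel argument in Appendix~\ref{app:schur} is adapted from the theory of zonal polynomials~\cite{Takemura,Macdonald}. For complex square $g$ and definite $x$, Theorem~\ref{thm:main} is a form of the known inversion of the Abel transform on a complex group, cf.~\cite{GS} and the derivative principle~\cite{KZ}. In the settings of~\cite{KFI,Kieburg}, the inversion formulas given there already express the density of a general product as a regularized $n$-fold integral. The removal of poles in Appendix~\ref{app:weights} is modelled on a step in Matveev's proof of the Kerov conjecture~\cite{Matveev}. A $p$-adic counterpart of our products is studied in~\cite{SVP}.

\section{Preliminaries}\label{sec:pre}

Let $\F\in\{\R,\C,\HH\}$. We write $K_m$ for the group of unitary $m\times m$ matrices over $\F$, with normalized Haar measure $d^*k$, and $H_m=\{x\in\F^{m\times m}\,|\,x^*=-x\}$ for its Lie algebra. For $\F=\C$ we identify $x$ with the Hermitian matrix $-\imath x$. The field enters through the following data, which satisfy $\gamma=\kappa\theta$ and $\theta=\beta\kappa/2$.
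\[
\begin{array}{c|cccccccc}
\F & K_m & \beta & \kappa & \gamma & \theta & \eta & \tau & \I\\ \hline
\R & {\rm O}(m) & 1&2&2&1&-1& \left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right) & \R_+\\
\C & {\rm U}(m) & 2&1&1&1&0& \imath & \R\setminus\{0\}\\
\HH & {\rm USp}(2m) & 4&1&2&2&1& \imath & \R_+
\end{array}
\]
Here $\R_+=(0,\infty)$. The set $H_m^{(n)}$ of elements of rank $\kappa n$ consists of the $K_m$-conjugates of
\[
\iota(a)=\diag(a_1\tau,\ldots,a_n\tau,0,\ldots,0),\qquad a\in\I^n .
\]
We call $a_1,\ldots,a_n$ the eigenvalues. They are unique up to the symmetric group $\mathbb{S}_n$, and we call them non-degenerate if they are distinct. We put $a^\gamma=(a_1^\gamma,\ldots,a_n^\gamma)$, and $a^s=\prod_ja_j^{s_j}$ for a vector $s$. Moreover,
\[
\rho^{(n)}=\gamma\,(n-1,\ldots,1,0),\qquad \Delta_n(y)=\prod_{i<j}(y_i-y_j),\qquad \M\omega(s)=\int_0^\infty t^s\,\omega(dt).
\]
The argument of this Mellin transform is shifted by one relative to~\cite{Kieburg}. We write $\rho$ when the length is clear. The Schur polynomial of a partition $\lambda$ is $S_\lambda(y)=\det[y_j^{\lambda_i+n-i}]/\Delta_n(y)$. A random square matrix is \emph{invariant} if conjugation by $K_m$ preserves its law. A random $l\times m$ matrix $g$ is \emph{right-invariant} if $gk$ has the law of $g$ for all $k\in K_m$.

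For a square matrix $y$, let $y_{[i]}$ be its upper left $i\times i$ corner and $\Det y$ the product of its singular values. The function $\Det$ is multiplicative. The \emph{pivots} $\xi_j$ of a positive semi-definite matrix $b$ and the pivots $d_j$ of $x\in H_m$ are defined by
\begin{equation}\label{pivots}
\xi_1\cdots\xi_j=(\Det b_{[\kappa j]})^{1/\kappa},\qquad
d_1\cdots d_j=P_j(x)=\begin{cases}(\Det x_{[\kappa j]})^{1/\kappa},&\F=\R,\HH,\\ \det(-\imath x_{[j]}),&\F=\C.\end{cases}
\end{equation}
The power $P_j^\gamma$ is a polynomial on $H_m$; for $\F=\HH$ it is the determinant of the complex form of $x_{[j]}$. If the rank of $b$ is at least $i$, then $(kbk^*)_{[i]}$ is invertible for almost all $k$, since the square of its $\Det$ is real analytic in $k$ and vanishes identically on no component of $K_m$. The same holds for $x$ when $i=\kappa j$. Thus an invariant matrix of rank at least $\kappa r$ has $r$ well-defined non-zero pivots almost surely.

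\begin{lemma}[Multiplicativity of Pivots, cf.~\cite{KFI,Kieburg}]\label{lem:mult}
Let $y$ be an invariant $m\times m$ matrix of rank at least $\kappa r$, either anti-Hermitian or positive semi-definite. Let $g$ be an independent $l\times m$ matrix whose first $\kappa r$ rows are linearly independent. Then the vector of the first $r$ pivots of $gyg^*$ is distributed as the entrywise product of those of $gg^*$ and of $y$.
\end{lemma}

\begin{proof}
Write the first $\kappa r$ rows of $g$ as $(t\ \,0)k$ with $t$ lower triangular and $k\in K_m$. For $i\leq\kappa r$ we have $(gg^*)_{[i]}=t_{[i]}t_{[i]}^*$ and $(gyg^*)_{[i]}=t_{[i]}(kyk^*)_{[i]}t_{[i]}^*$. The matrix $kyk^*$ has the law of $y$ and is independent of $g$.
\end{proof}

\begin{example}[Gaussian Matrices and Truncations]\label{ex:gauss}
Let $z\in\F^{\kappa r\times M}$, $M\geq\kappa r$, have density proportional to $e^{-\tr zz^*}$. By the Bartlett decomposition, and the duplication formula when $\F=\R$, the pivots of $zz^*$ are independent and $\kappa\xi_j$ is Gamma distributed with shape $\theta(M-\kappa j+1)$. Here $z=(t\ \,0)k$ with $k\in K_M$ Haar distributed and independent of $t$. For $\kappa r\leq l<M$, the first $l$ columns of $z$ form the Gaussian matrix $tu$, where $u$ is the upper left $\kappa r\times l$ block of $k$. We apply Lemma~\ref{lem:mult} to $t(uu^*)t^*$ and divide Mellin transforms. This shows that the pivots of $uu^*$ are independent, with
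\begin{equation}\label{beta}
\xi_j\sim{\rm Beta}\bigl(\theta(l-\kappa j+1),\,\theta(M-l)\bigr).
\end{equation}
\end{example}

We need two classical facts on positive definite matrices, see~\cite[Chapter~IV]{Helgason} and~\cite[Chapters~XI and~XIV]{FK}. The first is the Weyl symmetry of Harish-Chandra's spherical function: for positive definite $b\in\F^{m\times m}$,
\begin{equation}\label{weyl}
\int_{K_m}d^*k\prod_{i=1}^m\left(\frac{\Det(kbk^*)_{[i]}}{\Det(kbk^*)_{[i-1]}}\right)^{z_i-\beta(m-i)/2}\quad\text{is symmetric in }z\in\C^m.
\end{equation}
For $z_i=\mu_i+\beta(m-i)/2$ with a partition $\mu$, this is the zonal polynomial with value $1$ at the identity. The second fact is the Gindikin--Karpelevich formula for its leading coefficient,
\begin{equation}\label{GK}
\int_{K_m}d^*k\prod_{i=1}^{m-1}(\Det k_{[i]})^{2(\mu_i-\mu_{i+1})}={\rm const}\prod_{i<j}\frac{\Gamma(z_i-z_j)}{\Gamma(z_i-z_j+\beta/2)},
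\end{equation}
where the constant does not depend on $\mu$.

\begin{lemma}[Symmetry of the Pivot Law]\label{lem:sym}
Let $\xi=(\xi_1,\ldots,\xi_r)$ be the pivots of an invariant positive semi-definite matrix $b$ of rank at least $\kappa r$. Then
\begin{equation}\label{nu}
\nu(d\xi)=\xi^{-\rho^{(r)}}\,\mathbb{P}(\xi\in d\xi)
\end{equation}
is a permutation invariant measure on $\R_+^r$, and $\int(\xi_1\cdots\xi_r)^{\bar\rho}\,\nu(d\xi)\leq1$ for $\bar\rho=\gamma(r-1)/2$.
\end{lemma}

\begin{proof}
Replace $b$ by $b_{[\kappa r]}$ and condition on its spectrum. Then $\nu$ has compact support, and $\int\xi^s\nu(d\xi)$ is the integral~\eqref{weyl}. Here $z=s$ for $\F=\C,\HH$, and $(z_{2j-1},z_{2j})=((s_j+1)/2,s_j/2)$ for $\F=\R$. This transform is symmetric in $s$, so $\nu$ is symmetric, and averaging over the spectrum preserves this. In particular $\int\xi^{\sigma\rho}\nu(d\xi)=1$ for all $\sigma\in\mathbb{S}_r$. H\"older's inequality gives the bound.
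\end{proof}

\section{Spherical Transforms}\label{sec:spherical}

We write $\chi_{s,L}(t)=\sign(t)^L|t|^s$ for $L\in\mathbb{Z}_2$. The parameter $L$ matters only for $\F=\C$.

\begin{definition}[Spherical Functions]\label{def:spher}
Let $x\in H_m$ and the positive semi-definite $b\in\F^{m\times m}$ have rank at least $\kappa r$. For $L\in\mathbb{Z}_2^r$ and $s\in\C^r$ with $\RE(s_j-s_{j+1})\geq\gamma$ for $j<r$ and $\RE s_r\geq0$, we set
\[
\Phi(s,L;x)=\int_{K_m}d^*k\prod_{j=1}^r\frac{\chi_{s_j,L_j}(d_j(kxk^*))}{d_j(kxk^*)^{\gamma(r-j)}},\qquad
\Psi(s;b)=\int_{K_m}d^*k\prod_{j=1}^r\xi_j(kbk^*)^{s_j-\gamma(r-j)}.
\]
\end{definition}

Both integrands are bounded. Unlike~\cite{KFI,Kieburg}, we do not divide by the value at a reference point. Hence, for an invariant random $x$, the spherical transform $\E\,\Phi(\rho+\imath t,L;x)$ is the Fourier transform of the law of its pivots on the multiplicative group $\I^r$.

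Lemma~\ref{lem:mult}, applied to $k'g$ with a Haar distributed $k'\in K_l$, gives the factorization
\begin{equation}\label{fact}
\int_{K_m}d^*k\,\Phi(s,L;gkxk^*g^*)=\Psi(s;gg^*)\,\Phi(s,L;x)
\end{equation}
for every $g\in\F^{l\times m}$ of rank at least $\kappa r$.

\begin{theorem}[Spherical Function of the Classical Compact Lie Algebras]\label{thm:spher}
Let $x\in H_m^{(n)}$ have non-degenerate eigenvalues $a$, and let $s,L$ be as in Definition~\ref{def:spher} with $r=n$. Then
\begin{equation}\label{spher}
\Phi(s,L;x)=C_{m,n}(s)\,\frac{\varpi(\rho)}{\varpi(s)}\,\frac{\det[\chi_{s_i,L_i}(a_j)]_{i,j=1,\ldots,n}}{\Delta_n(a^\gamma)},
\end{equation}
where
\[
\varpi(s)=\prod_{i<j}(s_i-s_j)(s_i-s_j+\eta)^{\gamma-1},\qquad
C_{m,n}(s)=\prod_{j=1}^n\frac{\Gamma(s_j+\theta)\,\Gamma(\rho_j+\theta(m-\kappa n+1))}{\Gamma(\rho_j+\theta)\,\Gamma(s_j+\theta(m-\kappa n+1))}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:spher}. Up to normalization, the case $\F=\C$ is the theorem of~\cite{Kieburg}, and the case $\F=\R$, $m=2n$ is that of~\cite{KFI}. The cases left open in~\cite{Kieburg} are $\F=\R$ with $m$ odd and $\F=\HH$. The transform can be inverted without assuming a density.

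\begin{proposition}[Inverse of the Spherical Transform]\label{prop:inv}
For a symmetric $f\in C_c^\infty(\I^n)$ put $\widehat f(s,L)=\int_{\I^n}\Delta_n(a^\gamma)f(a)\prod_j\chi_{-s_j-1,L_j}(a_j)\,da$. The eigenvalues $a$ of any random $x\in H_m^{(n)}$ satisfy
\[
\E f(a)=\frac1{n!}\sum_{L\in\mathbb{Z}_2^n}\int_{\R^n}\frac{dt}{(4\pi)^n}\,\frac{\varpi(s)\widehat f(s,L)}{\varpi(\rho)C_{m,n}(s)}\,\E\,\Phi(s,L;x),\qquad s=\rho+\imath t.
\]
\end{proposition}

\begin{proof}
Mellin inversion gives $\Delta_n(a^\gamma)f(a)=\sum_L\int dt\,(4\pi)^{-n}\widehat f(s,L)\prod_j\chi_{s_j,L_j}(a_j)$. We antisymmetrize in $a$ and insert~\eqref{spher}. This proves the claim for a fixed non-degenerate $x$. Now $|\Phi|\leq1$, the function $\widehat f$ decays rapidly in $t$, and $\varpi/C_{m,n}$ is a polynomial. Dominated convergence therefore extends the claim to degenerate $x$, and Fubini's theorem to random $x$.
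\end{proof}

\section{Multiplicative Convolution}\label{sec:conv}

In Subsections~\ref{sec:fixed} and~\ref{sec:poly}, $g$ is a right-invariant random $l\times m$ matrix over $\F$ of rank $N\geq\kappa$, and $x\in H_m^{(n)}$. We set
\[
r=\min\{n,\lfloor N/\kappa\rfloor\}
\]
and let $\xi_1,\ldots,\xi_r$ be the pivots of $g^*g$.

\subsection{Multiplication of a Fixed Matrix}\label{sec:fixed}

\begin{theorem}[Eigenvalue Law for an Arbitrary Right-Invariant Factor]\label{thm:main}
Let $x$ be fixed, with non-degenerate eigenvalues $a\in\I^n$. Then $gxg^*\in H_l^{(r)}$ almost surely, and its eigenvalues $\tilde a$ satisfy
\begin{equation}\label{main}
\E f(\tilde a)=\frac1{\Delta_n(a^\gamma)}\sum_{\sigma\in\mathbb{S}_n}\sign(\sigma)\Bigl(\prod_{j=1}^na_{\sigma(j)}^{\gamma(n-j)}\Bigr)\,\E f\bigl(a_{\sigma(1)}\xi_1,\ldots,a_{\sigma(r)}\xi_r\bigr)
\end{equation}
for every bounded, measurable and symmetric function $f$ on $\I^r$.
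\end{theorem}

This is proven in Appendix~\ref{app:main}. The law for degenerate $a$ is the weak limit of~\eqref{main}, and a random rank is handled by conditioning on it. The theorem covers, for instance, matrices $g$ with prescribed singular values. The two cases $r=n$ and $r<n$, which are separate in~\cite{Kieburg}, have the same form here.

We next ask when~\eqref{main} is a polynomial ensemble.

\begin{definition}[Polynomial and P\'olya Ensembles]\label{def:ens}\
\begin{enumerate}
\item A \emph{polynomial ensemble} on $\I^r$ is a probability measure $\Delta_r(a^\gamma)\det[w_i(da_j)]_{i,j=1,\ldots,r}$, where the $w_i$ are signed measures on $\I$ with $\int(1+|t|^{\gamma(r-1)})|w_i|(dt)<\infty$.
\item We call $g$ a \emph{P\'olya ensemble of order $r$} if $\xi_1,\ldots,\xi_r$ are independent. Its \emph{weight} $\omega$ is the law of $\xi_r$.
\end{enumerate}
\end{definition}

For a P\'olya ensemble, $\nu$ is a symmetric product measure by Lemma~\ref{lem:sym}, so it is a multiple of $\omega^{\otimes r}$. Thus $\xi_j$ has the law $t^{\rho_j}\omega(dt)/\M\omega(\rho_j)$, and
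\begin{equation}\label{polya}
\E\,\xi^{s-\rho}=\prod_{j=1}^r\frac{\M\omega(s_j)}{\M\omega(\rho_j)},\qquad s\in\rho+\imath\R^r .
\end{equation}
The P\'olya ensembles of~\cite{Kieburg} and the factorizing ensembles of~\cite{KFI} have factorizing spherical transforms, so they are included. By Example~\ref{ex:gauss}, so are Gaussian matrices and $l\times m$ truncations of Haar matrices in $K_M$, $M>l$, over all three fields. Their weights are proportional to $t^{c-1}e^{-\kappa t}dt$ and to $t^{c-1}(1-t)^{\theta(M-l)-1}dt$ on $(0,1)$, with $c=\theta(l-\kappa r+1)$. We write $\omega_v$ for the image of $\omega$ under $t\mapsto vt$.

\begin{theorem}[Characterization of P\'olya Ensembles]\label{thm:char}
The following statements are equivalent.
\begin{enumerate}
\item The matrix $g$ is a P\'olya ensemble of order $r$.
\item The eigenvalues of $g\iota(a)g^*$ form a polynomial ensemble for every non-degenerate $a\in\I^n$.
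\item They do so for all $a$ in some non-empty open subset of $\I^n$.
\end{enumerate}
In this case their joint law is
\begin{equation}\label{jpdf}
p(d\tilde a|a)=\frac{1}{r!\prod_{j=0}^{r-1}\M\omega(\gamma j)}\,\frac{\Delta_r(\tilde a^\gamma)}{\Delta_n(a^\gamma)}\,
\det\left[\begin{array}{c}a_j^{\gamma(n-r)}\,\omega_{a_j}(d\tilde a_i)\\[2pt] a_j^{\gamma(n-h)}\end{array}\right]_{\substack{i=1,\ldots,r\\ h=r+1,\ldots,n\\ j=1,\ldots,n}}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:char}. For $\F=\C$ and differentiable weights, \eqref{jpdf} is the density found in~\cite{Kieburg}. The Beta weight that is convolved with $\omega$ there is already part of our $\omega$, because we take the pivots of the $m\times m$ matrix $g^*g$.

\begin{remark}[Determinantal Processes Do Not Suffice]
Theorem~\ref{thm:char} fails if ``polynomial ensemble'' is replaced by ``determinantal point process''. Take $l=m=\kappa n$ with $n\geq2$, and reweight the Gaussian law of $g$ by the invariant factor $1+(\xi_1\cdots\xi_n)^\gamma$. The pivots become dependent. The law~\eqref{jpdf} is multiplied by a multiple of $1+c\,y_1\cdots y_n$, where $y=\tilde a^\gamma$ and $c=\prod_ja_j^{-\gamma}$. Since
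\[
\Delta_n(y)(1+c\,y_1\cdots y_n)=\det\bigl[y_j^{n-1},\ldots,y_j,\ 1+(-1)^{n-1}c\,y_j^n\bigr]_{j=1,\ldots,n},
\]
the result is a bi-orthogonal ensemble for every non-degenerate $a$.
\end{remark}

\subsection{Multiplication of a Polynomial Ensemble}\label{sec:poly}

A polynomial ensemble on $\I^n$ can be described by polynomials $p_j(t)=\sum_{h\leq j}p_{jh}t^{\gamma h}$ and a basis $q_0,\ldots,q_{n-1}$ of the span of its weights with $\int p_i\,dq_j=\delta_{ij}$. Its correlation kernel is $\sum_jp_j(t)q_j(dt')$, see~\cite{Borodin}. The transformation formulas of~\cite{Kieburg} extend as follows, where $\circledast$ is the multiplicative convolution of measures.

\begin{corollary}[Transformation of the Bi-Orthonormal System]\label{cor:poly}
Let $g$ be a P\'olya ensemble of order $r$ with weight $\omega$. Let $x$ be independent of $g$, with eigenvalues forming the polynomial ensemble $\{p_j,q_j\}_{j<n}$, and put $e=n-r$. Then the eigenvalues of $gxg^*$ form the polynomial ensemble with the bi-orthonormal system
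\[
\tilde p_j(t)=\sum_{h=0}^j\frac{p_{e+j,e+h}}{\M\omega(\gamma h)}\,t^{\gamma h},\qquad \tilde q_j=\omega\circledast(t^{\gamma e}q_{e+j}),\qquad j=0,\ldots,r-1 .
\]
\end{corollary}

\begin{proof}
We integrate~\eqref{jpdf} over $a$ with Andr\'eief's identity. Since $\int t^{\gamma h}dq_i=0$ for $h<i$, the resulting determinant is block triangular and is a multiple of $\det[\tilde q_{j-1}(d\tilde a_i)]$. The same relations give $\int\tilde p_i\,d\tilde q_j=\sum_hp_{e+i,e+h}\int t^{\gamma(e+h)}dq_{e+j}=\int p_{e+i}\,dq_{e+j}=\delta_{ij}$.
\end{proof}

\subsection{The Weights of P\'olya Ensembles}\label{sec:weights}

We call a probability measure $\omega$ on $\R_+$ \emph{$\F$-admissible} if, for every $n$, it is the weight of a P\'olya ensemble of order $n$ over $\F$. For $\F=\C$ the link to P\'olya frequency functions is due to F\"orster, Kieburg and K\"osters~\cite{FKK}. It rests on the determinantal form of the singular value density of $g$, which is not available over $\R$ and $\HH$.

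\begin{theorem}[Classification of Admissible Weights]\label{thm:weights}\
\begin{enumerate}
\item For $\F=\R$ and $\F=\C$, the measure $\omega$ is admissible if and only if
\begin{equation}\label{LP}
\M\omega(s)=e^{vs^2+\delta s}\prod_i\frac{e^{s/\alpha_i}}{1+s/\alpha_i},\qquad\RE s\geq0,
\end{equation}
with $v\geq0$, $\delta\in\R$ and an empty, finite or countable multiset of numbers $\alpha_i>0$ satisfying $\sum_i\alpha_i^{-2}<\infty$.
\item It is $\HH$-admissible if and only if~\eqref{LP} holds and the multiset $\{\alpha_i\}$ is a disjoint union of pairs $\{\alpha,\alpha+1\}$.
\end{enumerate}
\end{theorem}

This is proven in Appendix~\ref{app:weights}.

\begin{example}[Muttalib--Borodin Weights]
Log-normal weights are admissible over all three fields. The weight proportional to $t^{c-1}e^{-t^\vartheta}dt$, with $c,\vartheta>0$, has $\M\omega(s)\propto\Gamma((s+c)/\vartheta)$, so that $\alpha_i=c+i\vartheta$ for $i\geq0$. It is always $\R$-admissible. It is $\HH$-admissible exactly when $p=1/\vartheta$ is an integer. Indeed, $c+1$ must be one of the $\alpha_i$, and in that case we can pair $i$ with $i+p$ inside consecutive blocks of $2p$ indices.
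\end{example}

\subsection{P\'olya Ensembles of Hermitian Matrices}\label{sec:conj}

Now let $\F=\C$, and consider Hermitian matrices $h$ with pivots $d_j=\det h_{[j]}/\det h_{[j-1]}$. The conjecture of~\cite{Kieburg} follows from a statement that needs neither a density nor moments.

\begin{theorem}[Independent Pivots Force Definiteness]\label{thm:definite}
Let $h$ be an invariant, almost surely invertible Hermitian $n\times n$ matrix with $n\geq2$. If its pivots are independent, then $h$ is almost surely positive definite or almost surely negative definite.
\end{theorem}

The proof is in Appendix~\ref{app:definite}.

\begin{corollary}[Kieburg's Conjecture]\label{cor:conj}
Let $n\geq2$, and let $w$ be $(n-1)$-times differentiable on $\R\setminus\{0\}$. Suppose that the functions $w_j=(-t\partial_t)^{j-1}w$, $j=1,\ldots,n$, are the weights of a polynomial ensemble, up to normalization. Then $w$ vanishes on one of the two half-lines. Consequently, the invariant Hermitian $m\times m$ matrix of rank $n$ with these eigenvalues is $\pm gg^*$, with a fixed sign and an $m\times n$ P\'olya ensemble $g$ in the sense of~\cite{FKK,Kieburg}.
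\end{corollary}

\begin{proof}
Let $h$ be the invariant $n\times n$ matrix with these eigenvalues. For $0\leq\RE s\leq n-1$ and $j<n$, the function $|t|^{s+1}w_j(t)$ and its derivative with respect to $\ln|t|$ are integrable against $dt/|t|$. Hence integration by parts produces no boundary terms, and
\[
\int\chi_{s,L}\,w_j\,dt=(s+1)^{j-1}\int\chi_{s,L}\,w\,dt,\qquad j=1,\ldots,n.
\]
By~\eqref{spher} and Andr\'eief's identity, $\E\,\Phi(s,L;\imath h)$ is therefore a constant multiple of $\prod_j\int\chi_{s_j,L_j}w\,dt$ for $s\in\rho+\imath\R^n$. So the pivots of $h$ are independent, and $d_n$ has a density proportional to $w$. By Theorem~\ref{thm:definite}, $w$ vanishes on a half-line.

After a reflection, if necessary, the eigenvalue density is proportional to $\Delta_n(a)\det[(-a_j\partial_j)^{i-1}w(a_j)]$ on $\R_+^n$. This is the squared singular value density of a P\'olya ensemble, and by~\cite{FKK} the normalized function $w\circ\exp$ is a P\'olya frequency function of order $n$.
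\end{proof}

The condition $n\geq2$ cannot be dropped, since for $n=1$ every density on $\R$ has the required form.

\section{Conclusions}\label{sec:conclusio}

The action $x\mapsto gxg^*$ has the same harmonic analysis on all classical compact Lie algebras. The spherical transform is the Mellin transform of the pivots, and the polynomial spherical functions are Schur polynomials in $a^\gamma$. This accounts for the two features that appeared unrelated in~\cite{Kieburg}. Real antisymmetric matrices have half as many frequencies because their pivots belong to $2\times2$ blocks. Hermitian matrices need the parameters $L$ because their pivots carry a sign.

Theorem~\ref{thm:weights} concerns weights that exist in every order. We have not classified the weights of one fixed order over $\R$ or $\HH$, for which the positivity of~\eqref{jpdf} is a necessary condition. Another open direction is the action on real symmetric, quaternion Hermitian, and complex symmetric or antisymmetric matrices. There the Gaussian integral~\eqref{cauchy} gives the square root or the square of the Cauchy kernel, so we expect Jack polynomials in place of determinants.

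\appendix

\section{Proofs of Sec.~\ref{sec:spherical}}\label{app:spher}

We first prove Theorem~\ref{thm:spher} for the polynomial spherical functions and then extend it.

\subsection{The Polynomial Case}\label{app:schur}

Let $m=\kappa n$. For a partition $\lambda$ with at most $n$ parts, put $s=\rho+\gamma\lambda$ and
\[
\phi_\lambda(x)=\int_{K_m}d^*k\prod_{j=1}^nP_j(kxk^*)^{\gamma(\lambda_j-\lambda_{j+1})},\qquad\psi_\lambda(b)=\Psi(s;b).
\]
Then $\phi_\lambda=\Phi(s,L;\cdot)$ with $L\equiv s$ modulo $2$. We show that
\begin{equation}\label{schur}
\phi_\lambda(\iota(a))=\frac{\varpi(\rho)}{\varpi(s)}\,S_\lambda(a^\gamma).
\end{equation}

\paragraph{Step 1: triangularity.}
Let $\mathcal P_e$ be the space of real $K_m$-invariant polynomials on $H_m$ that are homogeneous of degree $\gamma e$. It contains $\phi_\lambda$ for $|\lambda|=e$. For $\F\neq\C$ the block $\tau$ is $K_\kappa$-conjugate to $-\tau$. Hence restriction to the matrices $\iota(a)$ embeds $\mathcal P_e$ into the symmetric polynomials of degree $e$ in $a^\gamma$.

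Let $a_j=T^{u_j}$ with $u_1>\cdots>u_n$ and $T\to\infty$. By the Cauchy--Binet formula, applied to the complex form when $\F=\HH$,
\[
\frac{P_j(k\iota(a)k^*)}{a_1\cdots a_j}\longrightarrow(\Det k_{[\kappa j]})^{2/\kappa}
\]
uniformly in $k$. The same limit holds with $P_j$ replaced by the product of the first $j$ pivots of $kb_ak^*$, where $b_a=\diag(a_1\one_\kappa,\ldots,a_n\one_\kappa)$. Thus both $\phi_\lambda(\iota(a))/a^{\gamma\lambda}$ and $\psi_\lambda(b_a)/a^{\gamma\lambda}$ tend to
\[
c_\lambda=\int_{K_m}d^*k\prod_{j=1}^n(\Det k_{[\kappa j]})^{2\theta(\lambda_j-\lambda_{j+1})}>0 .
\]
Taking $u_1\gg\cdots\gg u_n>0$, we see that $c_\lambda a^{\gamma\lambda}$ is the lexicographically leading term of $\phi_\lambda$. So the $\phi_\lambda$ with $|\lambda|=e$ form a basis of $\mathcal P_e$, and $\phi_\lambda(\iota(a))=\sum_\mu U_{\lambda\mu}S_\mu(a^\gamma)$ with $U$ triangular and $U_{\lambda\lambda}=c_\lambda$. We also see that the functions $\psi_\lambda$ are pairwise different.

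\paragraph{Step 2: orthogonality.}
Equip $H_m$ with $\langle x,y\rangle=\RE\tr xy^*$, and the polynomials on $H_m$ with the Fischer product $(f,f')=f(\partial)f'(0)$. It satisfies $(f\circ A,f')=(f,f'\circ A^T)$ for linear maps $A$. The transpose of $x\mapsto gxg^*$ is $x\mapsto g^*xg$. Therefore the operator
\[
T_gf(x)=\int_{K_m}d^*k\,f(gkxk^*g^*)
\]
on $\mathcal P_e$ is self-adjoint when $g=g^*$. By~\eqref{fact}, $T_g\phi_\lambda=\psi_\lambda(gg^*)\phi_\lambda$ for invertible $g$. For $\lambda\neq\mu$ we choose $g=b^{1/2}$ with $\psi_\lambda(b)\neq\psi_\mu(b)$ and get $(\phi_\lambda,\phi_\mu)=0$. The reproducing kernel of $\mathcal P_e$ is thus
\begin{equation}\label{repr}
\int_{K_m}d^*k\,\frac{\langle kxk^*,y\rangle^{\gamma e}}{(\gamma e)!}=\sum_{|\lambda|=e}\frac{\phi_\lambda(x)\phi_\lambda(y)}{(\phi_\lambda,\phi_\lambda)}.
\end{equation}

\paragraph{Step 3: a Gaussian integral.}
Let $g\in\F^{m\times m}$ have density proportional to $e^{-\tr gg^*}$, and denote its $\kappa\times\kappa$ blocks by $g_{ij}$. Then
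\[
\langle g\iota(a)g^*,\iota(a')\rangle=\sum_{i,j}a_i'a_j\,Q(g_{ij}),\qquad Q(z)=\RE\tr z\tau z^*\tau^* .
\]
For $\F=\C$ we have $Q(z)=|z|^2$. For $\F=\R$ we have $Q(z)=2\det z$, and for $\F=\HH$ we have $Q(z)=z_0^2+z_1^2-z_2^2-z_3^2$ in the real components of $z$. The last two forms both have the eigenvalues $1,1,-1,-1$. In all cases $\E e^{tQ(g_{ij})}=(1-t^\gamma)^{-1}$ for $|t|<1$. For small $a,a'$, the Cauchy identity~\cite[Chapter~I]{Macdonald} gives
\begin{equation}\label{cauchy}
\E\,e^{\langle g\iota(a)g^*,\iota(a')\rangle}=\prod_{i,j=1}^n\frac1{1-(a_i'a_j)^\gamma}=\sum_\lambda S_\lambda(a^\gamma)S_\lambda({a'}^\gamma).
\end{equation}

Now apply $\E T_g$ to~\eqref{repr} in the variable $x$. Since $g$ is bi-invariant, the left side becomes the part of~\eqref{cauchy} of degree $\gamma e$ in $a$. On the right side each term is multiplied by $\E\psi_\lambda(gg^*)$. Hence $U^TDU=\one$ for a diagonal matrix $D$. The matrix $DU=(U^T)^{-1}$ is then both upper and lower triangular, so $U$ is diagonal. This proves $\phi_\lambda(\iota(a))=c_\lambda S_\lambda(a^\gamma)$.

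\paragraph{Step 4: the constant.}
The number $c_\lambda$ is the integral~\eqref{GK}, where $\mu$ has the parts $\theta\lambda_j$, each repeated $\kappa$ times. Fix $i<j\leq n$ and put $\zeta=s_i-s_j$. This pair contributes $1/\zeta$ for $\F=\C$ and $1/(\zeta(\zeta+1))$ for $\F=\HH$. For $\F=\R$, two indices in the same block contribute a constant, while the four pairs of indices from the blocks $i$ and $j$ contribute
\[
\frac{\Gamma(\frac{\zeta-1}2)}{\Gamma(\frac\zeta2)}\cdot\frac{\Gamma(\frac\zeta2)^2}{\Gamma(\frac{\zeta+1}2)^2}\cdot\frac{\Gamma(\frac{\zeta+1}2)}{\Gamma(\frac\zeta2+1)}=\frac4{\zeta(\zeta-1)}.
\]
Thus $c_\lambda\varpi(s)$ does not depend on $\lambda$, and $c_0=1$ yields~\eqref{schur}.

\subsection{Proof of Theorem~\ref{thm:spher}}

First let $m=\kappa n$. By homogeneity we may assume $|a_j|\leq1$, so that $|P_j(kxk^*)|\leq1$. Fix $L$, taking $L=0$ if $\F\neq\C$, and use the variables $z_j=s_j-s_{j+1}-\gamma$ for $j<n$ and $z_n=s_n$. The function
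\[
\varpi(s)\Delta_n(a^\gamma)\Phi(s,L;x)-\varpi(\rho)\det[\chi_{s_i,L_i}(a_j)]
\]
is continuous and of polynomial growth for $\RE z_j\geq0$, and it is holomorphic in the interior. By~\eqref{schur} it vanishes whenever all $z_j$ are non-negative integers and $s\equiv L$ modulo $2$. These points form a product of arithmetic progressions. Carlson's theorem, applied to one variable at a time, shows that the function vanishes identically.

Now let $m>\kappa n$. Then $(k\iota(a)k^*)_{[\kappa n]}=u\,\iota(a)_{[\kappa n]}u^*$, where $u=k_{[\kappa n]}$ is right-invariant under $K_{\kappa n}$. By Lemma~\ref{lem:mult}, $\Phi(s,L;x)$ is its value for $m=\kappa n$ multiplied by $\E\,\xi(uu^*)^{s-\rho}$. By~\eqref{beta} with $l=\kappa n$ and $M=m$, this factor is $C_{m,n}(s)$. \qed

\section{Proofs of Sec.~\ref{sec:conv}}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

By right-invariance we may take $x=\iota(a)$, so that only the first $\kappa n$ columns of $g$ enter. Their polar decomposition shows that $gxg^*$ has the same non-zero eigenvalues as $b^{1/2}x_{[\kappa n]}b^{1/2}$, where $b=(g^*g)_{[\kappa n]}$. The matrix $b$ is invariant, has rank $\min\{N,\kappa n\}$ almost surely, and has the pivots $\xi_1,\ldots,\xi_r$. Both sides of~\eqref{main} are linear in the law of $b$. After conditioning on the spectrum we may therefore assume that $m=\kappa n$ and $b=kb_0k^*$, with $b_0$ fixed and $k$ Haar distributed.

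Suppose first that $b_0$ is invertible, so that $r=n$. Equations~\eqref{fact} and~\eqref{schur} give
\begin{equation}\label{moments}
\E S_\lambda(\tilde a^\gamma)=S_\lambda(a^\gamma)\,\E\,\xi^{\gamma\lambda}.
\end{equation}
In the term $\sigma$ of~\eqref{main} we insert~\eqref{nu} and rename $\xi_j$ as $\xi_{\sigma(j)}$, as Lemma~\ref{lem:sym} allows. With $a\xi=(a_1\xi_1,\ldots,a_n\xi_n)$, the right side of~\eqref{main} becomes
\[
\frac1{\Delta_n(a^\gamma)}\int\Delta_n((a\xi)^\gamma)\,f(a\xi)\,\nu(d\xi).
\]
For $f(\tilde a)=S_\lambda(\tilde a^\gamma)$ the integrand is $\det[(a_j\xi_j)^{\rho_i+\gamma\lambda_i}]$. By the symmetry of $\nu$, its integral is $\det[a_j^{\rho_i+\gamma\lambda_i}]\,\E\,\xi^{\gamma\lambda}$, in agreement with~\eqref{moments}. Both sides of~\eqref{main} are finite signed measures with compact support in $\I^n/\mathbb{S}_n$. The functions $S_\lambda(\tilde a^\gamma)$ span a unital algebra that separates the points of this space. So the two measures coincide by the Stone--Weierstrass theorem.

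Now let $b_0$ have rank $N<\kappa n$. We apply the result to $b_0+\epsilon\one$ and a bounded continuous symmetric function on $\overline{\I}^{\,n}$, and let $\epsilon\to0$. The eigenvalues converge, zeros included. Almost surely $b_{[i]}$ has rank $\min\{i,N\}$, so $\Det(b+\epsilon\one)_{[i]}$ vanishes exactly to order $\max\{i-N,0\}$ in $\epsilon$. Hence the first $r$ pivots converge to $\xi_1,\ldots,\xi_r$ and the others converge to $0$. The limit of the right side is carried by tuples with exactly $r$ non-zero entries. This proves both the statement on the rank and~\eqref{main}. \qed

\subsection{Proof of Theorem~\ref{thm:char}}\label{app:char}

Let $\nu_{a,\sigma}$ be the image of $\nu$ under $\xi\mapsto(a_{\sigma(1)}\xi_1,\ldots,a_{\sigma(r)}\xi_r)$, and put
\[
A_a=\sum_{\sigma\in\mathbb{S}_n}\sign(\sigma)\prod_{j\leq r}a_{\sigma(j)}^{\gamma(n-r)}\prod_{j>r}a_{\sigma(j)}^{\gamma(n-j)}\;\nu_{a,\sigma}.
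\]
By Lemma~\ref{lem:sym} this is an antisymmetric, locally finite measure on $\I^r$. Equation~\eqref{main} reads $\Delta_n(a^\gamma)\,\E f(\tilde a)=\int f(\tilde a)\,\tilde a^{\rho^{(r)}}A_a(d\tilde a)$. Antisymmetrizing the monomial, we find that the randomly ordered eigenvalues have the law
\begin{equation}\label{symlaw}
p(d\tilde a|a)=\frac{\Delta_r(\tilde a^\gamma)}{r!\,\Delta_n(a^\gamma)}\,A_a(d\tilde a).
\end{equation}

Assume statement 1. Then $\nu=\omega^{\otimes r}/\prod_{j<r}\M\omega(\gamma j)$, and $A_a$ is the Leibniz expansion of the determinant in~\eqref{jpdf}, divided by this product. The last $n-r$ rows of that determinant are constant and linearly independent. Column operations reduce it to an $r\times r$ determinant, which proves statement 2. Statement 2 clearly implies statement 3.

Assume statement 3. We shrink the open set so that $a$ is non-degenerate and the signs of the $a_j$ are constant. An antisymmetric measure vanishes on the diagonals $\tilde a_i=\tilde a_j$, and these form the zero set of $\Delta_r(\tilde a^\gamma)$ in $\I^r$. Hence~\eqref{symlaw} shows that $A_a=\det[w_i(d\tilde a_j)]$ with weights depending on $a$. We integrate $\prod_j|\tilde a_j|^{s_j}$ for $s\in(\bar\rho+\imath\R)^r$, which is permitted by Lemma~\ref{lem:sym}. With $G(s)=\int\xi^s\nu(d\xi)$ we obtain
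\[
W(s):=\det\Bigl[\int|t|^{s_j}w_i(dt)\Bigr]=G(s)D_a(s),\qquad
D_a(s)=\det\left[\begin{array}{c}a_j^{\gamma(n-r)}|a_j|^{s_i}\\[2pt] a_j^{\gamma(n-h)}\end{array}\right],
\]
where the indices of $D_a$ run as in~\eqref{jpdf}. The determinant $W$ satisfies the Grassmann--Pl\"ucker relation
\begin{equation}\label{pluecker}
W(s)W(s')=\sum_{j=1}^rW(s_j',s_2,\ldots,s_r)\,W(s_1',\ldots,s_{j-1}',s_1,s_{j+1}',\ldots,s_r').
\end{equation}

Choose the $2r$ imaginary parts of $s$ and $s'$ linearly independent over $\mathbb{Q}$. As functions of $a$, both sides of~\eqref{pluecker} are finite combinations of characters $\prod_j|a_j|^{z_j}$, and distinct characters are linearly independent on any open set. We compare the coefficients of
\[
\prod_{j\leq r}|a_j|^{s_j+s_j'+2\gamma(n-r)}\prod_{j>r}|a_j|^{2\gamma(n-j)}.
\]
In a product of two determinants $D_a$, this character requires that both $s_j$ and $s_j'$ are assigned to column $j$, for every $j\leq r$. The remaining exponents then force the diagonal choice in the columns $n,n-1,\ldots,r+1$ in turn. So the character occurs with coefficient one in the product of determinants on the left side, and likewise in the term $j=1$. It does not occur in the terms $j\geq2$, where $s_1$ and $s_1'$ belong to the same determinant. Consequently
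\[
G(s)G(s')=G(s_1',s_2,\ldots,s_r)\,G(s_1,s_2',\ldots,s_r').
\]

By continuity this holds for all $s,s'\in(\bar\rho+\imath\R)^r$. For $s'=(\bar\rho,\ldots,\bar\rho)$ it says that $\xi_1$ is independent of the other coordinates under the normalization of the finite measure $(\xi_1\cdots\xi_r)^{\bar\rho}\nu$. By symmetry the same is true of every coordinate. So $\nu$ is a product measure, which is statement 1. \qed

\subsection{Proof of Theorem~\ref{thm:weights}}\label{app:weights}

We say that an invariant positive definite $\kappa n\times\kappa n$ matrix $b$ \emph{realizes} $\omega$ if its pivots satisfy~\eqref{polya} with $r=n$. The measure $\omega$ is admissible if and only if it is realized for every $n$. Indeed, we can take $b=(g^*g)_{[\kappa n]}$ in one direction, and $g=b^{1/2}k$ with an independent Haar matrix $k$ in the other.

We use Schoenberg's theorem~\cite{Schoenberg} in the following form. Let $\Lambda$ be continuous, integrable and non-zero, and let $\det[\Lambda(u_i-u_j')]\geq0$ for all decreasing tuples $u,u'$ of any length. Then, in a strip around the imaginary axis, $\int e^{su}\Lambda(u)du$ is a constant multiple of an expression~\eqref{LP} with $v\geq0$, $\delta\in\R$, real $\alpha_i\neq0$ and $\sum_i\alpha_i^{-2}<\infty$.

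\paragraph{Step 1: necessity of~\eqref{LP}.}
Let $\omega$ be admissible over any of the three fields, and put $\Lambda_\epsilon(u)=\int e^{-(u-\ln t)^2/(4\epsilon)}\omega(dt)$. For $u_1>\cdots>u_n$ and $a_1>\cdots>a_n>0$, Andr\'eief's identity gives
\[
\det[\Lambda_\epsilon(u_i-\ln a_j)]=\int_{t_1>\cdots>t_n>0}\det\bigl[e^{-(u_i-\ln t_j)^2/(4\epsilon)}\bigr]\det[\omega_{a_j}(dt_i)]\geq0 .
\]
Here the first determinant is positive because the Gaussian kernel is totally positive. The second is non-negative because~\eqref{jpdf} with $r=n$ is a probability measure. Hence $e^{\epsilon s^2}\M\omega(s)$ has Schoenberg's form. This representation is unique and $\epsilon>0$ is arbitrary, so $\M\omega$ itself has this form, with $v\geq0$. All positive moments of $\omega$ are finite by~\eqref{polya}. So there are no poles with $\RE s>0$, and all $\alpha_i$ are positive.

\paragraph{Step 2: sufficiency.}
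Let $z\in\F^{\kappa n}$ have density proportional to $e^{-z^*z}$, and let $Y$ be an independent Gamma variable of shape $\alpha/\kappa$. Put
\[
b=\one-\frac{zz^*}{Y+z^*z},\qquad Y_j=Y+\sum_{i>\kappa j}|z_i|^2 .
\]
Then $b$ is invariant and positive definite, with $\Det b_{[\kappa j]}=Y_j/Y_0$. The ratios $\xi_j^\kappa=Y_j/Y_{j-1}$ are independent, with laws ${\rm Beta}(\alpha/\kappa+\theta(n-j),\theta)$. So $b$ realizes the weight proportional to $t^{\alpha-1}(1-t)^{\theta-1}dt$ on $(0,1)$. Its Mellin transform is proportional to
\begin{equation}\label{block}
\frac1{s+\alpha}\quad(\F=\R,\C),\qquad\qquad\frac1{(s+\alpha)(s+\alpha+1)}\quad(\F=\HH).
\end{equation}
The matrix $e^\delta\one$ realizes the weight with transform $e^{\delta s}$. If independent matrices $b_1,b_2$ realize $\omega_1,\omega_2$, then $b_1^{1/2}b_2b_1^{1/2}$ realizes $\omega_1\circledast\omega_2$ by Lemma~\ref{lem:mult}.

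Every function allowed in the theorem is a pointwise limit, on $\RE s\geq0$, of finite products of these transforms. In particular, $e^{vs^2}$ with $v>0$ is the limit of the $p$-th power of~\eqref{block}, normalized and centred, when $p\to\infty$ and $\theta p/(2\alpha^2)\to v$. By L\'evy's continuity theorem, the pivots of the corresponding matrices converge in law on $\R_+^n$. It remains to show that the matrices are tight. Any limit point is then invariant and realizes $\omega$, because minors are continuous.

For $\F=\C,\HH$, every diagonal entry of $b$ has the law of $\xi_1$, which gives tightness. For $\F=\R$ and $n\geq2$, let $y_1\geq y_2$ be the two largest eigenvalues of $b$. Then
\[
y_1^{2n-2}\leq(y_1y_2)^{2n-1}/\det b .
\]
The product $y_1y_2$ is at most the sum of the principal $2\times2$ minors, each of which has the law of $\xi_1^2$, and $\det b=(\xi_1\cdots\xi_n)^2$. So $y_1$ is tight. For $n=1$, every weight is realized by $\xi_1\one_2$.

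\paragraph{Step 3: necessity of the pairing.}
Let $\omega$ be $\HH$-admissible with a non-empty multiset $\{\alpha_i\}$, and let $\alpha$ be its smallest element. The abscissa of convergence of the transform of a positive measure is a singularity. Hence the integral $\M\omega(c)$ converges for $c>-\alpha$, and it tends to infinity as $c\downarrow-\alpha$.

Take a realization of size $n+1$ and reweight its law by the invariant factor $(\Det b)^c=(\xi_1\cdots\xi_{n+1})^c$. The pivots stay independent, now with
\[
\E\,\xi_j^{\,z}=\frac{\M\omega(z+c+2(n+1-j))}{\M\omega(c+2(n+1-j))}.
\]
As $c\downarrow-\alpha$, the first $n$ pivots converge in law on $\R_+^n$, while $\E\,\xi_{n+1}\to0$. The matrices are tight as in Step 2. A limit point $b$ is invariant, and it has rank $n$ because $\Det b_{[n]}>0=\Det b$.

We can therefore write $b=k\diag(b',0)k^*$ in law, where $b'$ is an invariant positive definite $n\times n$ matrix and $k\in K_{n+1}$ is an independent Haar matrix. We apply Lemma~\ref{lem:mult} to $b_{[n]}=k_{[n]}b'k_{[n]}^*$. By~\eqref{beta}, the pivots of $k_{[n]}k_{[n]}^*$ contribute a multiple of $\prod_j[(s_j+2)(s_j+3)]^{-1}$. Thus, for $s\in\rho^{(n)}+\imath\R^n$,
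\[
\E\,\xi(b')^{s-\rho}=\prod_{j=1}^n\frac{F(s_j)}{F(\rho_j)},\qquad F(s)=(s+2)(s+3)\,\M\omega(s+2-\alpha).
\]
So $b'$ has independent pivots. The law $\omega'$ of the last one satisfies $\M\omega'=F/F(0)$ on the imaginary axis, and hence does not depend on $n$. This means that $\omega'$ is $\HH$-admissible.

By Step 1, $1/F$ extends to an entire function. The zero of $s+3$ must therefore be cancelled by a pole, so $\alpha+1$ is one of the $\alpha_i$. The multiset of $\omega'$ arises from that of $\omega$ by deleting the pair $\{\alpha,\alpha+1\}$ and translating the rest by $2-\alpha$. We now repeat the argument. Each step removes the smallest remaining element together with a partner, and only finitely many $\alpha_i$ lie below any bound. So every $\alpha_i$ is eventually paired. \qed

\subsection{Proof of Theorem~\ref{thm:definite}}\label{app:definite}

For $1\leq j<n$, the Schur complement of $h_{[j-1]}$ in $h_{[j+1]}$ is a ${\rm U}(2)$-invariant matrix with the pivots $d_j,d_{j+1}$. It thus suffices to prove that $d_1d_2>0$ almost surely when $n=2$. All pivots then have a common sign, and by independence this sign is deterministic. Sylvester's criterion gives the claim.

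Let $n=2$, and suppose that the event $B=\{\det h<0\}$ has positive probability. On $B$ we denote the eigenvalues by $p>0>-q$. Given these, $d_1=h_{11}$ is uniform on $[-q,p]$, and $d_2=-pq/d_1$. Define
\[
f_1(u)=\E[d_1^{-u};\,d_1>0],\qquad f_2(v)=\E[|d_2|^v;\,d_2<0],\qquad R(u,v)=\E\Bigl[\frac{p^{1-u}q^v}{p+q};\,B\Bigr],
\]
all with values in $(0,\infty]$. Independence gives
\begin{equation}\label{pole}
f_1(u)f_2(v)=\E\Bigl[\frac{(pq)^v}{p+q}\int_0^p\frac{dt}{t^{u+v}};\,B\Bigr]=\begin{cases}R(u,v)/(1-u-v),&u+v<1,\\ \infty,&u+v\geq1.\end{cases}
\end{equation}

For $0\leq u\leq1$ we have $p^{1-u}q^u\leq p+q$, and so $R(u,u)\leq1$. By~\eqref{pole}, $f_1(\frac14)$ and $f_2(\frac14)$ are finite, and hence so are $R(\frac14,0)$ and $R(0,\frac14)$. H\"older's inequality now yields
\[
R(\tfrac12,\tfrac13)\leq R(1,1)^{1/3}R(\tfrac14,0)^{2/3}<\infty,\qquad R(\tfrac13,\tfrac12)\leq R(1,1)^{1/3}R(0,\tfrac14)^{2/3}<\infty .
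\]
Using~\eqref{pole} again, we find that $f_1(\frac12)$ and $f_2(\frac12)$ are finite. This contradicts~\eqref{pole} at $u=v=\frac12$. \qed

\end{document}
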